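# The top eigenvalues of random subgraphs of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be obtained from the $n$-dimensional hypercube by keeping each edge independently with probability $p$, where $\log(1/p)=o(n)$, and let $\Delta$ be its maximum degree. In 2003 Soshnikov and Sudakov determined the largest adjacency eigenvalue of $G$ up to a factor $1+o(1)$. They left open the lower-order terms and the local statistics at the spectral edge. We prove that the largest eigenvalue is $\max\{\sqrt{\Delta+np},\,np+1-p\}+o(1)$. The two terms cross at $p\sim\sqrt{2\log 2/(n\log n)}$. Below this point, down to $p=n^{-4/3}$, the top eigenvalues have Poisson statistics. Above it, they form rigid clusters of sizes $1,n,\binom n2,\dots$, spaced $2p$ apart.

The proof cuts closed walks at their visits to vertices of large degree, following an idea that Addario-Berry, Lugosi and Oliveira developed for random trees. The remaining part of the graph is analysed through the Fourier decomposition of the cube.

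## 1. Introduction

This paper describes the upper edge of the spectrum of the percolated hypercube. The hypercube $Q_n$ has vertex set $V=\{0,1\}^n$, and two vertices are adjacent if they differ in exactly one coordinate. Let $G$ be the random spanning subgraph that keeps each edge independently with probability $p=p(n)$. Write $\Delta$ for its maximum degree and $\lambda_1\ge\lambda_2\ge\cdots$ for its adjacency eigenvalues. We assume throughout that $\log(1/p)=o(n)$, and we set
$$\kappa=\max\{k:\ 2^n\Pr(\mathrm{Bin}(n,p)\ge k)\ge1\},\qquad \alpha_n=\sqrt{\kappa+np},\qquad \beta_n=np+1-p .$$

**Theorem 1.1.** *As $n\to\infty$,*
$$\mathbb E\,\big|\lambda_1-\max\{\alpha_n,\beta_n\}\big|\to0 .$$

If $p\le n^{-2/5}$, we will see that $|\Delta-\kappa|\le1$ with probability tending to one. For larger $p$ the maximum is $\beta_n$. Hence also $\lambda_1-\max\{\sqrt{\Delta+np},\,np+1-p\}\to0$ in probability. Some lower bound on $p$ is needed, since for exponentially small $p$ the components have bounded size and $\lambda_1$ need not concentrate.

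The quantities $\alpha_n$ and $\beta_n$ cross at $p=(1+o(1))\sqrt{2\log2/(n\log n)}$, and the edge of the spectrum looks quite different on the two sides. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$, and let
$$I_j=\Big\{k:\ \sum_{i<j}\tbinom ni<k\le\sum_{i\le j}\tbinom ni\Big\}.$$

**Theorem 1.2.** *Fix $\varepsilon>0$.*

*(a) Suppose that $\alpha_n\ge\beta_n+\varepsilon$ and $p\ge n^{-4/3}$. Let $\Phi_n$ be the deterministic non-increasing function defined in (1.4). Then for every fixed $k$,*
$$(\Phi_n(\lambda_1),\dots,\Phi_n(\lambda_k))\to(\Gamma_1,\dots,\Gamma_k)\quad\text{in distribution.}$$

*(b) Suppose that $\beta_n\ge\alpha_n+\varepsilon$. Then for every fixed $j\ge 0$,*
$$\max_{k\in I_j}\Big|\frac{\lambda_1-\lambda_k}{p}-2j\Big|\to0\quad\text{in probability.}$$

In case (b), for instance, $\lambda_1-\lambda_2=(2+o(1))p$ while $\lambda_2-\lambda_{n+1}=o(p)$. We do not describe the splitting inside a cluster. Theorem 1.2 also leaves out the range $p<n^{-4/3}$ and the window $\alpha_n-\beta_n\to0$, although Theorem 1.1 covers both.

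### 1.1. Related work

Krivelevich and Sudakov [11] showed that the top eigenvalue of an Erdős–Rényi graph is asymptotic to the larger of the mean degree and the square root of the maximum degree. Soshnikov and Sudakov [14] proved the analogue for the cube,
$$\lambda_1=(1+o(1))\max\{\sqrt\Delta,\,np\}.$$
They named the local statistics near the edge as a question beyond their method. They also observed that their theorem gives only the leading term of the mean, although the fluctuations are $O(1)$ by Alon, Krivelevich and Vu [2]. Theorems 1.1 and 1.2 address these two questions.

To our knowledge, [14] has remained the sharpest result valid for all $p$. The bound of Bandeira and van Handel [5] gives $\lambda_1=np+O(\sqrt n)$, which adds information only for $p\gg n^{-1/2}$ and has an unbounded error.

For Erdős–Rényi graphs much more is known. The correction $1-p$ goes back to Füredi and Komlós [8]. Alt, Ducatez and Knowles [3] proved Poisson statistics at the edge of sparse graphs, and Hiesmayr and McKenzie [10] treated constant mean degree. Those arguments use a locally tree-like structure and an expected adjacency matrix that is essentially of rank one. Here short cycles are plentiful, and the expected adjacency matrix has exponentially many eigenvalues comparable to its largest.

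In this respect the closest model is the quantum random energy model, in which a Gaussian potential is added to the cube. Manai and Warzel [13] found a similar transition there. Our separation of the extreme Fourier levels in Section 4 is modelled on their work.

Our starting point is the paper of Addario-Berry, Lugosi and Oliveira [1], who proved that the top eigenvalue of a uniform random tree is $\sqrt\Delta+o(1)$. They sort vertices into three degree types and count separately the single and double backtracking steps at vertices of large degree. They then use the sparseness of such vertices to discard all other contributions. We use this scheme in generating-function form. Two things change on the cube: the double steps are no longer negligible, and the low-degree vertices produce a competing eigenvalue.

### 1.2. Proof overview

Write $d=np$ and $L=\log(1/p)$. Let $A$ and $H$ be the adjacency matrices of $G$ and $Q_n$, and let $B(x,r)$ be the Hamming ball of radius $r$ about $x$. For a symmetric matrix $M$, let $\lambda_k(M)$ be its $k$-th largest eigenvalue and $N(M,\lambda)$ the number of eigenvalues strictly above $\lambda$. Let $M[S]$ be obtained by setting to zero all rows and columns outside $S$. We abbreviate "with probability tending to one" to w.h.p., and we always take $n$ large.

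Call $p$ *sparse* if $p\le n^{-2/5}$, and *dense* otherwise. By passing to subsequences, we may assume that $p$ stays in one of the ranges considered in any given argument.

The tails $\pi_k=\Pr(\mathrm{Bin}(n,p)\ge k)$ satisfy
$$p^k\le\pi_k\le(ed/k)^k,\qquad \pi_{k+1}\le\frac d{k+1}\,\pi_k. \tag{1.1}$$
For sparse $p$ and $k$ of order $n/L$, this gives $\pi_k=e^{-(1+o(1))kL}$. Therefore
$$\kappa=(1+o(1))\frac{n\log2}{L}\to\infty,\qquad d=o(\kappa^{2/3}). \tag{1.2}$$
The second estimate holds because $\kappa=n^{1-o(1)}$ if $p\ge n^{-2}$, while $d<1/n$ otherwise.

For sparse $p$, set
$$\theta=\kappa^{3/4},\qquad \xi=\kappa^{2/5},\qquad t=20\kappa^{1/4},\qquad J=\lceil\log^2\kappa\rceil .$$
A vertex is *low* if its degree is at most $\theta$, *high* if its degree is at least $0.6\kappa$, and *moderate* otherwise. Moderate and high vertices are called *hubs*. Let $W$ be the set of vertices within Hamming distance $J+1$ of a hub. For dense $p$ we put $\theta=n$, so that all vertices are low. In both cases $C$ denotes $A[\{\text{low vertices}\}]$.

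Let $f_j(v)$ count the closed walks of length $2j$ in $G$ that visit $v$ at times $0$ and $2j$ only. For a non-isolated vertex $v$, define $\Lambda_v>0$ by
$$F_v(\Lambda_v)=1,\qquad\text{where } F_v(\lambda)=\sum_{j=1}^{J}f_j(v)\lambda^{-2j}. \tag{1.3}$$
Every closed walk from $v$ splits uniquely at its returns to $v$. Since $\sum_kA^k(v,v)\lambda^{-k}$ converges for $\lambda>\lambda_1$, it follows that $\Lambda_v\le\lambda_1$. The function in Theorem 1.2 is
$$\Phi_n(s)=2^n\Pr\big(\deg(0)\ge\kappa-\sqrt\kappa,\ \Lambda_0>s\big). \tag{1.4}$$

The single backtracking steps give $f_1(v)=\deg v$, so $\Lambda_v^2\ge\deg v$. Two vertices of the cube have at most two common neighbours, so $f_2(v)=S(v)+2Z(v)$. Here $S(v)=\sum_{u\sim v}(\deg u-1)$, with the sum over neighbours in $G$, counts the double backtracking steps, and $Z(v)$ counts the $4$-cycles of $G$ through $v$. As $S(v)\approx d\deg v$, one expects $\Lambda_v^2\approx\deg v+d$. This is the origin of $\alpha_n$. The value $\beta_n$ will turn out to be the top eigenvalue of $C$.

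For sparse $p$, we call $G$ *typical* if it has the following properties.

- **T1.** $\kappa-1\le\Delta\le\kappa+1$.
- **T2.** Any two high vertices are at Hamming distance more than $2J+1$.
- **T3.** In every Hamming ball of radius $J+2$, the degrees of the hubs sum to at most $20\kappa$. In particular, the ball contains at most $t$ hubs.
- **T4.** For every $v$, we have $|S(v)-d\deg v|\le\kappa^{4/3}$ and $Z(v)\le\kappa^{4/3}$.
- **T5.** $\|C-pH\|\le\xi$ and $\|C[W]\|\le2\xi$.

For a typical graph, we show that the large eigenvalues of $A$ are those of $C$ together with the numbers $\Lambda_v$ for $v$ high, up to a very small error. The $\Lambda_v$ are local and nearly independent, which leads to Poisson statistics. The top of the spectrum of $C$ is a shifted copy of that of $pH$, which leads to the rigid clusters.

### 1.3. Plan of the remaining sections

Section 2 contains the deterministic walk counting for typical graphs. Section 3 shows that $G$ is typical w.h.p. Section 4 finds the top eigenvalues of $C$, and Section 5 proves the two theorems.

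## 2. Combinatorial bounds

In this section $p$ is sparse and $G$ is typical. All error terms are uniform over typical graphs.

### 2.1. Cutting walks at a set of vertices

**Lemma 2.1.** *Let a finite graph have adjacency matrix*
$$M=\begin{pmatrix}M_X&B\\B^{\mathsf T}&M_Y\end{pmatrix}$$
*with respect to a partition $X\cup Y$ of its vertices. Suppose that the vertices of $Y$ within graph distance $J+1$ of $X$ induce a subgraph whose adjacency matrix has norm at most $\rho$. Let $\lambda>0$ be at distance at least $\delta>0$ from the spectrum of $M_Y$, and put*
$$K(\lambda)=M_X+\sum_{k=0}^{2J-1}\lambda^{-k-1}BM_Y^kB^{\mathsf T}.$$
*Then $\|BM_Y^kB^{\mathsf T}\|\le\|B\|^2\rho^k$ for $k\le2J$. Moreover,*
$$N(M,\lambda)=N(M_Y,\lambda)+N(K(\lambda)+E,\lambda)$$
*for a symmetric matrix $E$ with $\|E\|\le\|B\|^2(\rho/\lambda)^{2J}/\delta$.*

The matrix $BM_Y^kB^{\mathsf T}$ counts the walks of length $k+2$ that begin and end in $X$ and otherwise avoid it.

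*Proof.* For $k\le J$, the walks counted by $M_Y^kB^{\mathsf T}$ stay within distance $J+1$ of $X$. Hence $\|M_Y^kB^{\mathsf T}\|\le\rho^k\|B\|$. Splitting a power of $M_Y$ into two halves gives the first claim.

By block elimination, $M-\lambda$ is congruent to the direct sum of $M_Y-\lambda$ and $M_X+B(\lambda-M_Y)^{-1}B^{\mathsf T}-\lambda$. Congruence preserves the number of positive eigenvalues. The second claim now follows from the identity
$$(\lambda-M_Y)^{-1}=\sum_{k=0}^{2J-1}\lambda^{-k-1}M_Y^k+\lambda^{-2J}M_Y^J(\lambda-M_Y)^{-1}M_Y^J.\qquad\square$$

We apply the lemma twice, first to the moderate vertices and then to the high ones.

**Proposition 2.2.** *Let $\eta=\kappa^{-6}$. If $\lambda\ge\sqrt{0.7\kappa}+1$ is at distance at least $2\kappa^{-4}$ from the spectrum of $C$, then*
$$\#\{v\text{ high}:\Lambda_v>\lambda+\eta\}\ \le\ N(A,\lambda)-N(C,\lambda)\ \le\ \#\{v\text{ high}:\Lambda_v>\lambda-\eta\}.$$

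*Proof.* Let $G'$ be $G$ with the high vertices deleted, and let $A'$ be its adjacency matrix, padded with zeros.

**Step 1: moderate vertices.** Apply Lemma 2.1 to $G'$, with $X$ the set of moderate vertices. By T5 we may take $\rho=2\xi$. By T3, $\|M_X\|\le t$.

The diagonal entries of $BB^{\mathsf T}$ are at most $0.6\kappa$. Each row has at most $t$ other non-zero entries, each at most $2$. Hence $\|B\|^2\le0.6\kappa+2t$. For later use, note that this gives
$$\|A'[W]\|\le2\xi+\sqrt{0.6\kappa+2t}+t\le\sqrt{0.65\kappa}. \tag{2.1}$$

Let $\mu\ge\sqrt{0.7\kappa}$ be at distance at least $\kappa^{-4}$ from the spectrum of $C$. Then
$$\|K(\mu)\|\le t+\frac{0.6\kappa+2t}{\mu-2\xi}\le\Big(\frac67+o(1)\Big)\mu,\qquad \|E\|\le\kappa^5(2\xi/\mu)^{2J}=o(1).$$
Therefore $N(A',\mu)=N(C,\mu)$. This applies to every $\mu$ with $|\mu-\lambda|\le\kappa^{-4}$. So $N(A',\lambda)=N(C,\lambda)$, and $\lambda$ is at distance at least $\kappa^{-4}$ from the spectrum of $A'$.

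**Step 2: high vertices.** Apply Lemma 2.1 to $G$, with $X$ the set of high vertices. By (2.1) we may take $\rho=\sqrt{0.65\kappa}$. By T2, the matrices $BB^{\mathsf T}$ and $K(\lambda)$ are diagonal. Thus $\|B\|^2\le\kappa+1$, and
$$\|E\|\le(\kappa+1)\kappa^4(13/14)^J\le\eta .$$
Since $G$ is bipartite, the entry of $K(\lambda)$ at $v$ is $\lambda F_v(\lambda)$. The function $\lambda\mapsto\lambda F_v(\lambda)-\lambda$ vanishes at $\Lambda_v$ and has derivative at most $-1$. It therefore exceeds $\eta$ if $\Lambda_v>\lambda+\eta$, and is at most $-\eta$ if $\Lambda_v\le\lambda-\eta$. Weyl's inequality completes the proof. $\square$

### 2.2. The contribution of a high vertex

**Proposition 2.3.** *Uniformly over high vertices $v$ with $\Lambda_v^2\ge0.7\kappa$,*
$$\Lambda_v^2=\deg v+d+o(\sqrt\kappa).$$
*In particular, $\Lambda_v\le\alpha_n+o(1)$ for every high $v$, and $\Lambda_v=\alpha_n+o(1)$ if $\deg v\ge\kappa-1$.*

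*Proof.* Write $D=\deg v$, $\Lambda=\Lambda_v$ and $f_j=f_j(v)$. Let $b$ be the indicator vector of the neighbours of $v$. By T2, $f_j=\|(A')^{j-1}b\|^2$ for $j\le J$. The vectors involved are supported in $W$, so (2.1) gives $f_{j+1}\le0.65\kappa f_j$ for $j<J$. Multiplying (1.3) by $\Lambda^2$ and summing a geometric series, we get
$$D+\frac{f_2}{\Lambda^2}\ \le\ \Lambda^2\ \le\ D+\frac{f_2}{\Lambda^2}+\frac{14f_3}{\Lambda^4}. \tag{2.2}$$
By T4 and $\Lambda^2\ge D$, we have $f_2/\Lambda^2\le d+5\kappa^{1/3}$.

To bound $f_3$, put $y=A'b$. This vector is supported at Hamming distance two from $v$, and its entries are at most $2$. By T5, $\|Cy\|\le2\xi\|y\|$.

An edge that contributes to $(A'-C)y$ is incident to a hub in $B(v,3)$. By T3 there are at most $20\kappa$ such edges, and each contributes at most $2$ to the $\ell^1$ norm. Hence
$$\sqrt{f_3}\le2\xi\sqrt{f_2}+40\kappa .$$
Together with (1.2), this gives
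$$f_3/\Lambda^4=O(\kappa^{-1/5})(d+5\kappa^{1/3})+O(1)=o(\sqrt\kappa).$$
So (2.2) yields $\Lambda^2\le D+d+o(\sqrt\kappa)$.

For the reverse inequality, T4 and the bound just proved give
$$\frac{f_2}{\Lambda^2}\ge\frac{dD-\kappa^{4/3}}{\Lambda^2}\ge d-\frac{d(d+\sqrt\kappa)}{0.7\kappa}-2\kappa^{1/3}=d-o(\sqrt\kappa).$$
The last assertions follow from T1 and $\Lambda_v^2\ge\deg v$. $\square$

## 3. Structural properties

The aim of this section is the following statement.

**Proposition 3.1.** *If $p$ is sparse, then $G$ is typical w.h.p., and the number of vertices of degree at least $\kappa-1$ tends to infinity in probability. If $p$ is dense, then $\|A-pH\|\le\sqrt n\log n$ w.h.p.*

We begin with two norm bounds. The orientation argument in the first is standard; see Hayes [9].

**Lemma 3.2.** *(i) We have $\|H[B(x,r)]\|\le2\sqrt{nr}$.*

*(ii) If a subgraph of $Q_n$ has maximum degree at most $D$ and components with at most $m$ vertices, then its adjacency matrix has norm at most $2\sqrt{D\log_2m}$.*

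*Proof.* Suppose that a graph of maximum degree $D$ is oriented with out-degrees at most $r$. Its adjacency matrix is $M+M^{\mathsf T}$, where $M$ has row sums at most $r$ and column sums at most $D$. Its norm is therefore at most $2\sqrt{Dr}$.

For (i), orient the edges towards $x$. For (ii), the edge-isoperimetric inequality says that a subgraph of $Q_n$ on $s$ vertices has average degree at most $\log_2s$. Repeatedly removing a vertex of least degree from each component gives an orientation with out-degrees at most $\log_2m$. $\square$

We use the following theorem of Latała [12, Corollary 1.3 and Remark 1.2]. Take a graph with $m\ge3$ vertices and maximum degree $D$, and give its edges independent uniform signs. The signed adjacency matrix then has expected norm at most $c(\sqrt D+\rho)$. Here $c$ is an absolute constant, and $\rho$ is the largest norm of the adjacency matrix of a subgraph with at most $\log m$ edges.

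The next lemma is a version for the cube of the principle, due to Feige and Ofek [7], that deleting vertices of large degree restores concentration. Let $\Pi$ be the coordinate projection onto the low vertices.

**Lemma 3.3.** *If $p\ge n^{-2}$, then $\|\Pi(A-pH)\Pi\|\le\sqrt\theta\log n$ w.h.p.*

*Proof.* Let $\tilde G$ be an independent copy of $G$, with adjacency matrix $\tilde A$. Let $\Pi^*$ project onto the vertices of degree at most $2\theta$ in $G\cup\tilde G$, and put $\Xi=\Pi^*(A-\tilde A)\Pi^*$.

Given $G\cup\tilde G$ and $G\cap\tilde G$, the matrix $\Xi$ is a uniform signing of a subgraph of $Q_n$ of maximum degree at most $2\theta$. Latała's theorem and Lemma 3.2(ii) give $\mathbb E\|\Xi\|=O(\sqrt{\theta\log n})$.

The matrices $\Pi\Xi\Pi$ and $\Pi(A-\tilde A)\Pi$ can differ only at edges of the cube having an endpoint of degree greater than $\theta$ in $\tilde G$. For a given edge this has probability at most $2e^{-\theta}$, by (1.1). Averaging over $\tilde G$ gives
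$$\big\|\mathbb E[\Pi\Xi\Pi\mid G]-\Pi(A-pH)\Pi\big\|\le2ne^{-\theta}=o(1).$$
By Jensen's inequality, $\mathbb E\|\Pi(A-pH)\Pi\|=O(\sqrt{\theta\log n})$. Markov's inequality finishes the proof. $\square$

*Proof of Proposition 3.1.* The dense case is Lemma 3.3 with $\theta=n$. Let $p$ be sparse.

**Property T1.** By (1.1) and (1.2), $2^n\pi_{\kappa+2}\to0$ and $2^n\pi_{\kappa-1}\to\infty$. The first limit gives $\Delta\le\kappa+1$ w.h.p. Vertices of the same parity have independent degrees, so the second limit shows that the number of vertices of degree at least $\kappa-1$ tends to infinity in probability.

**Property T2.** Two distinct vertices share at most one edge of the cube. Hence, for $v\ne w$,
$$\Pr(v\text{ and }w\text{ are high})\le\pi_{\lceil0.6\kappa\rceil-1}^2=2^{-(1.2+o(1))n}. \tag{3.1}$$
There are $2^{n+o(n)}$ pairs at distance at most $2J+1$, so a union bound applies.

**Property T3.** We first check that $\log(n/\theta)+1\le2L/3$. This is immediate if $L\ge2\log n$. Otherwise $\log(n/\theta)=(1/4+o(1))\log n$, and the claim follows from $L\ge\frac25\log n$. By (1.1), we conclude that $\pi_k\le e^{-kL/3}$ for all $k>\theta$.

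If T3 fails, then some ball of radius $J+2$ contains a set of at most $10\kappa/\theta+1$ hubs, all of one parity, whose degrees sum to at least $10\kappa$. The number of choices for the ball, the set and the degrees is at most
$$2^n\exp\big(O(\kappa^{1/4}J\log n)\big)=2^{n+o(n)}.$$
By independence, each choice has probability at most $e^{-10\kappa L/3}=2^{-(10/3+o(1))n}$.

**Properties T4 and T5 when $p<n^{-2}$.** The expected number of subtrees of $G$ with $4\kappa$ edges is at most
$$2^n(enp)^{4\kappa}\le2^ne^{-4\kappa L/3}=o(1).$$
So w.h.p. all components have at most $4\kappa$ vertices. Then $S(v)\le8\kappa$, $Z(v)\le4\kappa$ and $d\deg v\le1$, which gives T4. Lemma 3.2(ii) gives $\|C\|\le2\sqrt{\theta\log_2(4\kappa)}\le\xi/2$. Since $\|pH\|\le1$, T5 follows.

**Properties T4 and T5 when $p\ge n^{-2}$.** Now $\kappa=n^{1-o(1)}$. Condition on the edges at $v$, and let $D=\deg v$. Then $S(v)$ is $\mathrm{Bin}(D(n-1),p)$, with mean $dD-Dp\le n^{8/5}$. Also $Z(v)$ is $\mathrm{Bin}(\binom D2,p^2)$, with mean at most $n^{6/5}$. By Bernstein's inequality, T4 fails at $v$ with probability at most $\exp(-n^{16/15-o(1)})$. This suffices for a union bound over $v$.

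For T5, assume that T3 holds. Every edge of the cube inside $W$ lies in $B(u,J+2)$ for some hub $u$, and every vertex lies in at most $t$ of these balls. Summing quadratic forms over the balls and using Lemma 3.2(i), we obtain
$$p\|H[W]\|\le2pt\sqrt{n(J+2)}\le n^{0.35+o(1)}\le\xi/2 .$$
We have $C-pH=\Pi(A-pH)\Pi-p(H-\Pi H\Pi)$, and $0\le H-\Pi H\Pi\le H[W]$ entrywise. By Lemma 3.3, w.h.p.
$$\|C-pH\|\le\kappa^{3/8}\log n+\xi/2\le\xi .$$
Finally, $\|C[W]\|\le\|C-pH\|+p\|H[W]\|\le2\xi$. $\square$

## 4. The graph without its hubs

In this section $d\ge n^{9/20}$, and $p$ may be sparse or dense. Random error terms are understood in probability.

**Proposition 4.1.** *We have $\lambda_1(C)=\beta_n+o(1)$. For every fixed $j$, uniformly over $k\in I_j$,*
$$\lambda_1(C)-\lambda_k(C)=(2j+o(1))p .$$

Put $\zeta=n^{-1/20}d$ and $r=\lceil\log^2n\rceil$. By Proposition 3.1, w.h.p.
$$\|C-pH\|\le\zeta. \tag{4.1}$$

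The eigenvalues of $H$ are $n-2j$, with multiplicity $\binom nj$, and the characters of $\{0,1\}^n$ form an eigenbasis. Let $P$ project onto the eigenvalues of absolute value at least $0.8n$, and let $R=I-P$. The entropy bound for binomial sums gives $\operatorname{rank}P\le2^{0.469n+1}$. Since characters have constant modulus,
$$|P(x,y)|\le2^{-n}\operatorname{rank}P\quad\text{for all }x,y .$$
The rank of $P$ is much smaller than $2^{n/2}$, and this makes local walk counts concentrate on its range.

**Lemma 4.2.** *For $1\le a\le r$, there is a polynomial $q_a$ of degree at most $a$ with $\mathbb EC^a=q_a(H)$. Moreover, w.h.p. $\|P(C^a-q_a(H))P\|\le2^{-n/50}$ for all these $a$.*

*Proof.* By symmetry, $\mathbb EC^a(x,y)$ depends only on the Hamming distance between $x$ and $y$, and it vanishes when that distance exceeds $a$. The distance-$k$ matrix of the cube is a polynomial of degree $k$ in $H$. This proves the first claim.

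Let $Y=C^a-\mathbb EC^a$. The entry $Y(x,y)$ is centred, is at most $n^a$ in absolute value, and vanishes unless $y\in B(x,a)$. It is determined by the edges that meet $B(x,a)$. So in the expansion
$$\mathbb E\operatorname{tr}(PYPY)=\sum_{x,y,x',y'}\mathbb E[Y(x,y)Y(x',y')]\,P(x,x')P(y,y'),$$
only terms with $x'\in B(x,2a+1)$ survive. The sum is therefore at most
$$n^{O(r)}2^{-n}(\operatorname{rank}P)^2\le2^{-n/20}.$$
Since $\|PYP\|^2\le\operatorname{tr}(PYPY)$, Markov's inequality and a union bound over $a$ finish the proof. $\square$

*Proof of Proposition 4.1.* Assume (4.1) and the conclusion of Lemma 4.2. Then $\|RCR\|\le0.85d$ and $\|PCR\|\le\zeta$. For $\lambda\ge0.9d$, define an operator on the range of $P$ by
$$T(\lambda)=PCP+PCR(\lambda-RCR)^{-1}RCP=\sum_{k\ge0}\lambda^{-k}P(CR)^kCP .$$
For $\lambda,\lambda'\ge0.9d$, it satisfies
$$\|T(\lambda)-pHP\|\le2\zeta,\qquad\|T(\lambda)-T(\lambda')\|\le400\,n^{-1/10}|\lambda-\lambda'|. \tag{4.2}$$
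The matrix $C-\lambda$ is congruent to the direct sum of $T(\lambda)-\lambda$ and a negative definite matrix. Hence
$$\lambda_k(C)=\lambda_k\big(T(\lambda_k(C))\big)\quad\text{whenever }\lambda_k(C)\ge0.9d. \tag{4.3}$$
By (4.1), this applies to all $k\in I_j$ when $j$ is fixed.

**Step 1: $T(\lambda)$ is nearly a polynomial in $H$.** The terms with $k\ge r$ in the series have total norm $O(n(17/18)^r)$. In each remaining term, substitute $R=I-P$. This gives a signed sum of at most $2^r$ products of blocks $PC^aP$, in which the exponents sum to at most $r$.

Replace each block by $q_a(H)P$. The total error is at most $n^{O(r)}2^{-n/50}$. So there is a polynomial $\varphi_\lambda$ of degree at most $r$ such that, simultaneously for all $\lambda\ge0.9d$,
$$\|T(\lambda)-\varphi_\lambda(H)P\|\le n^{-10}. \tag{4.4}$$

**Step 2: the gaps.** We control the slope of $\varphi_\lambda$ with the Markov brothers' inequality, a device used for random matrices in [6]. Let $\psi(h)=\varphi_\lambda(h)-ph$. By (4.2) and (4.4), $|\psi(h)|\le3\zeta$ at every eigenvalue $h$ of $H$ with $|h|\ge0.8n$.

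The positive such eigenvalues form a grid of spacing $2$ in an interval $\mathcal I$ of length at least $n/6$. The Markov brothers' inequality gives
$$\max_{\mathcal I}|\psi'|\le\frac{12r^2}{n}\max_{\mathcal I}|\psi| .$$
Every point of $\mathcal I$ is within distance $1$ of the grid, so $\max_{\mathcal I}|\psi|\le4\zeta$. It follows that $\max_{\mathcal I}|\psi'|\le48r^2\zeta/n=o(p)$.

Thus $\varphi_\lambda$ is positive and increasing on $\mathcal I$, with slope $(1+o(1))p$. It is negative at the eigenvalues $h\le-0.8n$. By (4.4), uniformly in $\lambda$ and in $k\in I_j$,
$$\lambda_1(T(\lambda))=\varphi_\lambda(n)+O(n^{-10}),\qquad\lambda_1(T(\lambda))-\lambda_k(T(\lambda))=(2j+o(1))p .$$
Take $\lambda=\lambda_1(C)$. Then (4.2) and (4.3) give
$$\lambda_1(C)-\lambda_k(C)=(2j+o(1))p+o\big(\lambda_1(C)-\lambda_k(C)\big),$$
which proves the second assertion.

**Step 3: the top eigenvalue.** Let $e$ be the constant unit vector with positive entries, so that $He=ne$. By (4.4) and Step 2,
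$$\lambda_1(T(d))=\langle e,T(d)e\rangle+o(1)=\langle e,Ce\rangle+\langle g,(d-RCR)^{-1}g\rangle+o(1),\qquad g=RCe. \tag{4.5}$$

A given vertex is a hub with probability at most $e^{-\theta}$. Hence $\mathbb E\|(A-C)e\|^2\le n^2(n+1)e^{-\theta}=o(1)$.

Put $g_0=Ae-de$, so that $g_0(x)=2^{-n/2}(\deg x-d)$. Each degree is independent of all but $n$ of the others, so Chebyshev's inequality gives
$$\langle e,g_0\rangle=o(1),\qquad\|g_0\|^2=d(1-p)+o(1).$$
The $n$ cube-neighbours of a vertex have independent degrees, so $\mathbb E\|Hg_0\|^2=nd(1-p)$. Thus w.h.p. $\|Hg_0\|\le n^{3/4}\sqrt d$, and then $\|Pg_0\|\le\|Hg_0\|/(0.8n)=o(\sqrt d)$.

Since $g=Rg_0+R(C-A)e$, these estimates give
$$\langle e,Ce\rangle=d+o(1),\qquad\|g\|^2=d(1-p)+o(d),\qquad\|RCRg\|\le\zeta\|g\|+p\|Hg\|=o(d^{3/2}).$$
Now write $(d-RCR)^{-1}g=d^{-1}g+d^{-1}(d-RCR)^{-1}RCRg$. The second term has norm $o(d^{-1/2})$, so (4.5) becomes $\lambda_1(T(d))=d+1-p+o(1)$. By (4.2) and (4.3),
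$$\lambda_1(C)-d=1-p+o(1)+o(|\lambda_1(C)-d|),$$
which proves the first assertion. $\square$

## 5. Putting the pieces together

*Proof of Theorem 1.1.* We first prove convergence in probability. If $p$ is dense, then $C=A$ and $\alpha_n\le\sqrt{2n}<\beta_n$, so Proposition 4.1 applies directly.

Let $p$ be sparse. By Proposition 3.1 we may assume that $G$ is typical. If $d\ge n^{9/20}$, then $\lambda_1(C)=\beta_n+o(1)$ by Proposition 4.1. Otherwise both $\beta_n$ and $\lambda_1(C)\le d+\xi$ are $o(\sqrt\kappa)$. In either case,
$$\lambda^*:=\max\{\alpha_n,\lambda_1(C)\}=\max\{\alpha_n,\beta_n\}+o(1).$$

For fixed $\varepsilon>0$, Propositions 2.2 and 2.3 give $N(A,\lambda^*+\varepsilon)=0$. In the other direction, $\lambda_1\ge\lambda_1(C)$ by interlacing. For a vertex $v$ of maximum degree, we also have $\lambda_1\ge\Lambda_v=\alpha_n+o(1)$. Hence $\lambda_1-\max\{\alpha_n,\beta_n\}\to0$ in probability.

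Finally, $\lambda_1$ is a convex $\sqrt2$-Lipschitz function of the edge indicators. By Talagrand's inequality [15], used as in [2], its deviation from a median has a Gaussian tail with absolute constants. This gives uniform integrability, and hence convergence in mean. $\square$

*Proof of Theorem 1.2(b).* The hypothesis forces $d\ge n^{9/20}$. If $p$ is dense, the claim is Proposition 4.1.

Let $p$ be sparse, fix $\gamma\in(0,1)$, and consider the two values $\lambda=\lambda_1(C)-(2j\pm\gamma)p$. By Proposition 4.1, w.h.p. both are at distance at least $\gamma p/2\ge2\kappa^{-4}$ from the spectrum of $C$, and both exceed $\alpha_n+\varepsilon/2$. Propositions 2.2 and 2.3 then give $N(A,\lambda)=N(C,\lambda)$ at both values.

Consequently, w.h.p. $|\lambda_k-\lambda_1(C)+2jp|\le\gamma p$ for all $k\in I_j$. We conclude by combining this with the case $j=0$, since $\gamma$ is arbitrary. $\square$

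For part (a), we need to know that $\Phi_n$ varies little on the scale of our approximation error. Call a vertex *extreme* if its degree is at least $\kappa-\sqrt\kappa$.

**Lemma 5.1.** *Let $n^{-4/3}\le p\le n^{-2/5}$. There is a sequence $\varepsilon_n\to0$ such that, for all $s$,*
$$\Phi_n(s)-\Phi_n(s+n^{-4})\le\varepsilon_n(\Phi_n(s)+1).$$

*Proof.* Comparing consecutive binomial probabilities gives $\pi_k\le(1+n/p)\pi_{k+1}$ for $k<n$. Since $2^n\pi_{\kappa+1}<1$, it follows that
$$\Phi_n(0)=2^n\Pr(0\text{ is extreme})\le\exp(O(\sqrt n\log n)). \tag{5.1}$$

Condition on the edges at $0$, and suppose that $0$ is extreme. Let $\mathcal E$ be the set of the $m=(n-1)\deg(0)$ edges of the cube that lead from a $G$-neighbour of $0$ to a vertex other than $0$. Condition also on all edges outside $\mathcal E$.

Adding an edge of $\mathcal E$ raises $f_2(0)$ by at least one and lowers no $f_j(0)$. Let $\Lambda$ and $\Lambda'$ be the values of $\Lambda_0$ before and after the addition. Then (1.3) gives $1\ge(\Lambda/\Lambda')^{2J}(1+\Lambda^{-4})$. As $1\le\Lambda\le n$, we deduce that
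$$\Lambda'-\Lambda\ge\frac{\Lambda^{-3}}{4J}>n^{-4}. \tag{5.2}$$

Generate the edges in $\mathcal E$ by ordering them uniformly at random and keeping the first $X$, where $X$ is an independent $\mathrm{Bin}(m,p)$ variable. Given the ordering, the event $\{\Lambda_0>s\}$ has the form $\{X\ge k\}$. By (5.2), the event $\{s<\Lambda_0\le s+n^{-4}\}$ is then contained in $\{X=k\}$.

Let $\mu=mp\ge n^{2/3-o(1)}$ and $\gamma=n^{-1/20}$. If $k>(1+\gamma)\mu$, Chernoff's bound gives $\Pr(X=k)\le e^{-\gamma^2\mu/3}\le\exp(-n^{0.55})$. If $k\le(1+\gamma)\mu$, then for $k\le i\le k+n^{1/30}$,
$$\frac{\Pr(X=i+1)}{\Pr(X=i)}=\frac{(m-i)p}{(i+1)(1-p)}\ge\frac{1-2p}{1+2\gamma}\ge1-4\gamma .$$
In this case $\Pr(X\ge k)\ge\frac12n^{1/30}\Pr(X=k)$. So for every $k$,
$$\Pr(X=k)\le2n^{-1/30}\Pr(X\ge k)+\exp(-n^{0.55}).$$
Averaging over the conditioning and multiplying by $2^n$, we obtain
$$\Phi_n(s)-\Phi_n(s+n^{-4})\le2n^{-1/30}\Phi_n(s)+\Phi_n(0)\exp(-n^{0.55}).$$
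The last term tends to zero by (5.1). $\square$

*Proof of Theorem 1.2(a).* The hypotheses force $p$ to be sparse and $\kappa=n^{1-o(1)}$. As in the proof of Theorem 1.1, w.h.p. $\lambda_1(C)\le\alpha_n-\varepsilon/2$.

Let $\Lambda_{(1)}\ge\Lambda_{(2)}\ge\cdots$ list the values $\Lambda_v$ over the extreme vertices $v$. W.h.p. there are at least $k$ vertices of degree at least $\kappa-1$. By Proposition 2.3, $\Lambda_{(1)},\dots,\Lambda_{(k)}$ are then all equal to $\alpha_n+o(1)$, and they are the $k$ largest values among all high vertices. Applying Proposition 2.2 at $\lambda=\Lambda_{(i)}\pm2\eta$ gives, w.h.p.,
$$|\lambda_i-\Lambda_{(i)}|\le2\eta\le n^{-4}/2\qquad(1\le i\le k). \tag{5.3}$$

We use the Poisson approximation theorem of Arratia, Goldstein and Gordon [4, Theorem 2]. Let $(X_a)$ be a finite family of indicators. Suppose that each $X_a$ is independent of the family of those indexed outside a set $\mathcal B_a\ni a$. Then $(X_a)$ is within total variation distance $4(b_1+b_2)$ of a family of independent Poisson variables with the same means, where
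$$b_1=\sum_a\sum_{b\in\mathcal B_a}\mathbb EX_a\,\mathbb EX_b,\qquad b_2=\sum_a\sum_{b\in\mathcal B_a\setminus\{a\}}\mathbb E[X_aX_b].$$

Apply this to the indicators of the events $\{v\text{ is extreme and }\Lambda_v=s\}$, where $s$ runs over the finitely many possible values. Such an event depends only on the edges inside $B(v,J)$. We may therefore take $\mathcal B_{(v,s)}$ to consist of all pairs $(w,s')$ with $w\in B(v,2J)$. Extreme vertices are high, so the estimate in (3.1) gives $b_1+b_2\le2^{-(0.2+o(1))n}$.

Thus the multiset $\{\Lambda_{(i)}\}$ is within $o(1)$, in total variation, of a Poisson process whose expected number of points above $s$ is $\Phi_n(s)$. Since $\Phi_n(0)\ge2^n\pi_{\kappa-1}\to\infty$, there is a coupling under which w.h.p.
$$\Lambda_{(i)}=\inf\{s:\Phi_n(s)<\Gamma_i\}\qquad(1\le i\le k).$$

Put $s_i=\Lambda_{(i)}-n^{-4}/2$. Then $\Phi_n(s_i+n^{-4})<\Gamma_i\le\Phi_n(s_i)$. By (5.3), $\Phi_n(\lambda_i)$ also lies between $\Phi_n(s_i+n^{-4})$ and $\Phi_n(s_i)$. Lemma 5.1 now yields, w.h.p.,
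$$|\Phi_n(\lambda_i)-\Gamma_i|\le\frac{\varepsilon_n}{1-\varepsilon_n}\,(\Gamma_i+1)\qquad(1\le i\le k).$$
The right-hand side tends to zero in probability, which completes the proof. $\square$
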